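\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\G}{\mathsf{G}}
\newcommand{\tG}{\tilde{\mathsf{G}}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\prv}{\mathsf{t}}
\newcommand{\prp}{\mathsf{p}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\hid}{\text{\_}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\inp}[2]{#1?(#2)}
\newcommand{\store}[2]{\overline{#1}\triangleright[#2]}
\newcommand{\repl}{{*}}
\newcommand{\cond}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\has}{\triangleright}
\newcommand{\rd}{\mathsf{read}}
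\newcommand{\up}{\mathsf{update}}
\newcommand{\rf}{\mathsf{reference}}
\newcommand{\str}{\mathsf{store}}
\newcommand{\idp}{\mathsf{readId}}
\newcommand{\aggr}{\mathsf{aggregate}}
\newcommand{\diss}[2]{\mathsf{disseminate}\ #1\ #2}
\newcommand{\ndiss}{\mathsf{no\ dissemination}}
\newcommand{\use}[1]{\mathsf{usage}\{#1\}}
\newcommand{\idf}[1]{\mathsf{identify}\{#1\}}
\newcommand{\need}{\mathsf{need}}
\newcommand{\perms}{\mathsf{perms}}
\newcommand{\groups}{\mathsf{groups}}
\newcommand{\ag}{\mathsf{ag}}
\newcommand{\rn}[1]{\text{\footnotesize[\textsf{#1}]}}
\newcommand{\rul}[3]{\rn{#1}\ \dfrac{#2}{#3}}

\title{Privacy by counting:\\ a short proof of safety for the Privacy calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the safety theorem of Kouzapas and
Philippou: a system of the Privacy calculus whose type satisfies a policy never
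reaches a state that violates the policy. The original proof retypes the system
after every transition. We use the initial typing derivation only, and trace each
prefix, test and store of a reachable state back to the one in the initial system
that the derivation has already paid for. The argument consists of two inductions
and a table. The printed statement needs a few corrections, which we justify by
counterexamples. In particular, we determine exactly the policies for which it
holds.
\end{abstract}

\section{Introduction}

A privacy policy says which parts of an information system may read, store,
compare or pass on personal data. Kouzapas and Philippou~\cite{KP17} showed how to
check such policies statically. They model systems in the Privacy calculus, an
extension of the $\pi$-calculus with groups~\cite{CGG05}, and infer by typing the
permissions that each component exercises. Their main theorem,
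Safety~\cite[Section~6.3]{KP17}, says that if the policy grants these permissions,
then no execution leads to any of eleven kinds of error.

\subsection{A direct approach to safety}

The proof in~\cite{KP17} goes through type preservation. It uses weakening,
strengthening and substitution lemmas to build a typing derivation for each
reduct. It then shows that the inferred interface decreases, that policy
satisfaction survives the decrease, and that typing any of the error systems gives
an interface which the policy rejects.

These new derivations can be avoided. The type system charges for every prefix in
the text of a system, whether or not it will ever run, and execution only consumes
and instantiates that text. So any violation can be traced back to the initial
system.

\subsection{Contribution}

\begin{description}
\item[A short proof.] We prove safety (Theorem~\ref{thm:safety}) for all eleven
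errors and for the whole calculus, with visible actions, scope extrusion,
replication and anonymous access to stores. The proof occupies
Section~\ref{sec:safety} and relies on no outside result.

\item[A corrected statement.] Read to the letter, the printed theorem is false.
We correct it in three respects.
\begin{enumerate}
\item[(a)] Dissemination is counted in outputs of references and is charged to
the group of the channel. This follows the prose of~\cite{KP17} rather than two of
its displayed formulas.
\item[(b)] Inputs from outside are well typed, and each occurrence of an
identifier has a definite type. The original proof assumes this tacitly.
\item[(c)] For the eleventh error only, the policy must not grant a dissemination
that it also forbids.
\end{enumerate}
Section~\ref{sec:limits} shows that none of these can be omitted, and that (c) is
the exact condition on policies.
\end{description}

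\section{Overview of the Approach}

Call an occurrence of a prefix, a test or a store a \emph{site}. We tag each site
with the type at which the initial derivation checks it. The tag determines a
charge, and $\need(P)$ is the total charge of the sites of $P$, together with any
aggregation by its stores. Let a component $R$ have inferred permissions $\Delta$
and evolve into $R'$. Then
\[
 \need(R')\ \preceq\ \need(R)\ \preceq\ \Delta\ \preceq\
 \text{what the policy grants}.
\]
The first inequality holds because transitions create no sites, the second because
the typing rules pay for all sites, and the third by hypothesis. An error in $R'$
exhibits sites whose charge the policy does not grant, which is impossible.

\begin{exa}
Let the channels $a$ and $b$ of group $\G$ carry references to private data. The
process $\inp{a}{w}.\out{b}{w}.\out{b}{w}.\nil$ has three sites and needs $\rf$ and
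$\diss{\G}{2}$. On receiving $r$ it becomes $\out{b}{r}.\out{b}{r}.\nil$. The two
remaining sites have a new payload, but their tags, and hence their charges, are
as before.
\end{exa}

Sections~\ref{sec:calculus}--\ref{sec:types} recall the framework of~\cite{KP17}.
We leave out some of its restrictions, which only enlarges the class of systems
covered.

\section{Calculus}\label{sec:calculus}

Names $n,m$ are channels $a,b$ or references $r$, and each reference has a dual
endpoint $\overline r$ that belongs to its store. There are also constants $c,d$,
identities $\id$, the hidden identity $\hid$, variables $x,y$ and groups $\G$.
Identities are not data, so a variable used as an identity is used in no other way.
\[
\begin{array}{c}
\iota ::= \id \mid \hid \mid x \qquad
\delta ::= c \mid x \qquad
u ::= n \mid x \qquad
e ::= u \mid \delta \mid \iota\otimes\delta \\[1mm]
v ::= n \mid c \mid \id\otimes c \mid \hid\otimes c \qquad\quad
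k ::= x \mid x\otimes y \mid \hid\otimes y \\[1mm]
P ::= \nil \ \big|\ \out{u}{e}.P \ \big|\ \inp{u}{k}.P \ \big|\ (\nu n)P
 \ \big|\ P\,|\,P \ \big|\ \repl P \ \big|\ \cond{e=e}{P}{P}
 \ \big|\ \store{r}{\iota\otimes\delta} \\[1mm]
S ::= \G[P] \ \big|\ \G[S] \ \big|\ S\,\|\,S \ \big|\ (\nu n)S
\end{array}
\]
The substitution $\{v/k\}$ is defined when $k$ is a variable, and componentwise
for $\{\id\otimes c/x\otimes y\}$ and $\{\hid\otimes c/\hid\otimes y\}$.
A \emph{component} of a system is a subterm $\G[P]$. Its \emph{body} is $P$, and
its \emph{path} $\tG$ lists the groups around $P$, outermost first.

Figure~\ref{fig:lts} gives the transitions. An output label and an input label are
\emph{dual} if their subjects are the same channel or the two endpoints of a
reference, and their objects are equal. It is also allowed that the object at
$\overline r$ is $\id\otimes c$ while the object at $r$ is $\hid\otimes c$.
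Structural congruence $\equiv$ is generated by associativity and commutativity of
both compositions, $P\,|\,\nil\equiv P$, and the usual laws for restriction. It
moves nothing across a group boundary.

\begin{figure}[t]
\small
\begin{gather*}
\rn{Out}\ \out{n}{v}.P \tr{\out{n}{v}} P \qquad
\rn{SOut}\ \store{r}{\id\otimes c}\tr{\out{\overline r}{\id\otimes c}}
 \store{r}{\id\otimes c}\\[1mm]
\rn{Inp}\ \inp{n}{k}.P \tr{\inp{n}{v}} P\{v/k\} \qquad
\rul{SInp}{\iota=\id\text{ or }\iota\text{ is a variable}}
 {\store{r}{\iota\otimes\delta}\tr{\inp{\overline r}{\id\otimes c}}
  \store{r}{\id\otimes c}}\\[1mm]
\rul{Cond}{P_i\tr{\ell}P'\quad (i=1\text{ iff }e_1=e_2)}
 {\cond{e_1=e_2}{P_1}{P_2}\tr{\ell}P'}\qquad
\rul{Repl}{P\tr{\ell}P'}{\repl P\tr{\ell}P'\,|\,\repl P}\\[1mm]
\rul{Res}{X\tr{\ell}X'\quad n\notin\mathsf{fn}(\ell)}
 {(\nu n)X\tr{\ell}(\nu n)X'}\qquad
\rul{Scp}{X\tr{(\nu\tilde m)\out{n}{v}}X'\quad m\in\mathsf{fn}(v)}
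 {(\nu m)X\tr{(\nu m,\tilde m)\out{n}{v}}X'}\\[1mm]
\rul{Par}{X\tr{\ell}X'\quad \mathsf{bn}(\ell)\cap\mathsf{fn}(Y)=\emptyset}
 {X\,|\,Y\tr{\ell}X'\,|\,Y}\qquad
\rul{Tau}{X\tr{\ell_1}X'\quad Y\tr{\ell_2}Y'\quad \ell_1,\ell_2\text{ dual}}
 {X\,|\,Y\tr{\tau}(\nu\,\mathsf{bn}(\ell_1,\ell_2))(X'\,|\,Y')}\\[1mm]
\rul{Grp}{X\tr{\ell}X'}{\G[X]\tr{\ell}\G[X']}\qquad
\rul{Alpha}{X\equiv_\alpha Y\quad Y\tr{\ell}X'}{X\tr{\ell}X'}
\end{gather*}
\caption{Transitions. Here $X,Y$ are processes or systems, $|$ stands for either
composition, and \rn{Par} has a symmetric form.}
\label{fig:lts}
\end{figure}

\section{Privacy Policy}

Types are $T ::= \prv[\g] \mid \prp[\g] \mid \G[T]$. They describe, respectively,
private data of kind $\prv$, constants for the purpose $\prp$, and names of group
$\G$ that carry $T$. Here $\g$ is a ground type. The permissions are
\[
\begin{array}{c}
\rd,\quad \up,\quad \rf,\quad \str,\quad \idp,\quad \aggr,\quad \use{\prp},\quad
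\idf{\prv},\\
\diss{\G}{\lambda}\ \ (\lambda\in\{1,2,\dots,\omega\}),\qquad \ndiss.
\end{array}
\]
We omit the reason attached to $\ndiss$, which plays no part in the theorem.
A permission set has at most one $\mathsf{disseminate}$ entry per group. The sum
$\uplus$ of a family of permission sets is their union, except that the numbers
$\lambda$ for the same group are added. We write $A\preceq B$ if each member of $A$
is in $B$, possibly with a larger $\lambda$. Both notions extend pointwise to
\emph{permission environments} $\Delta$, which map each $\prv$ to a permission set.

A policy $\Pol$ associates with some kinds $\prv$ a hierarchy $\Pol(\prv)$. This is
a tree $\Hh=\G\{A\}[\Hh_1,\dots,\Hh_j]$ whose nodes carry a group and a permission
set, and $\groups(\Hh)$ is the set of its groups. As the notation of~\cite{KP17}
presupposes, siblings carry different groups. If $\tG$ lists the groups from the
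root of $\Pol(\prv)$ to some node, then $\perms(\prv,\tG)$ is the sum of the
permission sets on the way. Otherwise it is empty.

\begin{defi}[Consistent Policy]
A sub-hierarchy $\Hh'$ of $\Pol(\prv)$ \emph{confines} $\tG$ if its root carries
$\ndiss$ and a group that occurs in $\tG$. The policy is \emph{consistent} if,
whenever such an $\Hh'$ confines $\tG$ and
$\diss{\G}{\lambda}\in\perms(\prv,\tG)$, we have $\G\in\groups(\Hh')$.
\end{defi}

Well-formedness in~\cite{KP17} makes this requirement only for permissions granted
strictly below the root of $\Hh'$.

\section{Type System}\label{sec:types}

\subsection{Typing environments and sortings}

An environment $\Gamma$ is a set of entries $u:\G[T]$, $\delta:\prp[\g]$ and
$\iota\otimes\delta:\prv[\g]$. Rather than update $\Gamma$ along a run, we fix the
types of all identifiers in advance.

\begin{defi}[Sorting]
A \emph{sorting} gives each name one sort of the form $\G[T]$, each non-identity
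variable one sort $T$, and each constant any number of sorts of the forms
$\prv[\g]$ and $\prp[\g]$. We write $\alpha::T$ if $T$ is a sort of $\alpha$, and put
\[
 u:\G[T]\ \text{ if }u::\G[T],\qquad
 \delta:\prp[\g]\ \text{ if }\delta::\prp[\g],\qquad
 \iota\otimes\delta:\prv[\g]\ \text{ if }\delta::\prv[\g].
\]
The endpoint $\overline r$ has the type of $r$. An environment \emph{agrees} with
the sorting if all its entries hold in this sense.
\end{defi}

We fix a sorting with infinitely many names and variables of each possible sort,
and let $\alpha$-conversion preserve sorts. All environments are to agree with it.
Once bound identifiers are renamed apart, this asks of a derivation only that it
give no name or variable two types. The sorting is arbitrary on the identifiers
that the derivation does not mention. It can therefore anticipate the types of the
fresh values received, and the names extruded, in any given run.

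A label $(\nu\tilde m)\out{n}{v}$ or $\inp{n}{v}$, where $n$ may be a dual
endpoint, is \emph{sorted} if $n:\G[T]$ and $v:T$ for some $\G$ and $T$. The label
$\tau$ is always sorted. A run is \emph{well typed} if its input labels are sorted.
In particular, every run of internal steps is well typed.

\subsection{A type system for process terms}

We write $\Gamma\vdash e:T\has\Delta$ if $e:T\in\Gamma$. Here
$\Delta=\prv:\{\idp\}$ if $e$ is $\iota\otimes\delta$ with $\iota\neq\hid$ and
$T=\prv[\g]$, and $\Delta=\emptyset$ otherwise. Put
\[
\begin{array}{ll}
\Delta^U_{\G[\prv[\g]]}=\prv:\{\up\},\qquad &
\Delta^U_{\G'[\G[\prv[\g]]]}=\prv:\{\diss{\G'}{1}\},\\[1mm]
\Delta^R_{\G[\prv[\g]]}=\prv:\{\rd\}, &
\Delta^R_{\G'[\G[\prv[\g]]]}=\prv:\{\rf\},
\end{array}
\]
and let both be empty at other types. The environment $\Delta^*$ is $\Delta$ with
every $\lambda$ replaced by $\omega$. Two identities are \emph{compatible} if they
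are equal or one of them is a variable. For sets $Z,Z'$ of pairs
$\langle\iota,\prv\rangle$, the environment $\ag(Z,Z')$ gives $\aggr$ to each
$\prv$ for which there are $\langle\iota,\prv\rangle\in Z$ and
$\langle\iota',\prv'\rangle\in Z'$ with $\iota,\iota'$ compatible.

The rules are in Figure~\ref{fig:types}. Those of~\cite{KP17} also carry a linear
environment of store references, which we do not need. Erasing it turns each of
their derivations into one of ours.

\begin{figure}[t]
\small
\begin{gather*}
\rul{TId}{\iota\otimes\delta_1:\prv[\g],\ \hid\otimes\delta_2:\prv'[\g]\in\Gamma
 \quad\iota\neq\hid}
 {\Gamma\vdash\delta_1=\delta_2\has\prv:\{\idp,\idf{\prv'}\}}\qquad
\rul{TUse}{\iota\otimes\delta_1:\prv[\g],\ \delta_2:\prp[\g]\in\Gamma
 \quad\iota\neq\hid}
 {\Gamma\vdash\delta_1=\delta_2\has\prv:\{\idp,\use{\prp}\}}\\[1mm]
\rul{TEq}{\Gamma\vdash\iota_i\otimes\delta_i:\prv[\g]\has\Delta_i\quad(i=1,2)}
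 {\Gamma\vdash\iota_1\otimes\delta_1=\iota_2\otimes\delta_2\has
  \Delta_1\uplus\Delta_2}\qquad
\rn{TInact}\ \Gamma;Z\vdash\nil\has\emptyset\\[1mm]
\rul{TSt}{r:\G[\prv[\g]]\in\Gamma\quad
 \Gamma\vdash\iota\otimes\delta:\prv[\g]\has\Delta}
 {\Gamma;\{\langle\iota,\prv\rangle\}\vdash\store{r}{\iota\otimes\delta}\has
  \Delta\uplus\prv:\{\str\}}\qquad
\rul{TRes}{\Gamma;Z\vdash P\has\Delta}
 {\Gamma\backslash n;Z\vdash(\nu n)P\has\Delta}\\[1mm]
\rul{TOut}{\Gamma;Z\vdash P\has\Delta_1\quad u:\G[T]\in\Gamma\quad
 \Gamma\vdash e:T\has\Delta_2}
 {\Gamma;Z\vdash\out{u}{e}.P\has\Delta_1\uplus\Delta_2\uplus\Delta^U_{\G[T]}}\\[1mm]
\rul{TInp}{\Gamma;Z\vdash P\has\Delta_1\quad u:\G[T]\in\Gamma\quad
 \Gamma\vdash k:T\has\Delta_2}
 {\Gamma\backslash k;Z\vdash\inp{u}{k}.P\has
  \Delta_1\uplus\Delta_2\uplus\Delta^R_{\G[T]}}\qquad
\rul{TRepl}{\Gamma;Z\vdash P\has\Delta}
 {\Gamma;Z\vdash\repl P\has\Delta^*\uplus\ag(Z,Z)}\\[1mm]
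\rul{TPar}{\Gamma;Z_i\vdash P_i\has\Delta_i\quad(i=1,2)}
 {\Gamma;Z_1\cup Z_2\vdash P_1\,|\,P_2\has
  \Delta_1\uplus\Delta_2\uplus\ag(Z_1,Z_2)\uplus\ag(Z_2,Z_1)}\\[1mm]
\rul{TIf}{\Gamma;Z_i\vdash P_i\has\Delta_i\quad(i=1,2)\qquad
 \Gamma\vdash e_1=e_2\has\Delta}
 {\Gamma;Z_1\cup Z_2\vdash\cond{e_1=e_2}{P_1}{P_2}\has
  \Delta\uplus\Delta_1\uplus\Delta_2}
\end{gather*}
\caption{Typing tests and processes.}
\label{fig:types}
\end{figure}

\subsection{A type system for system terms}

The system rules of~\cite{KP17} type the body of each component and record the
resulting sets $\Delta(\prv)$ together with its path $\tG$. The satisfaction
relation then descends $\Pol(\prv)$ along $\tG$, sums the permissions it meets, and
compares the sum with $\Delta(\prv)$. A system accepted there thus has the
following property, which we take as our definition.

\begin{defi}[Policy Satisfaction]\label{def:sat}
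We write $\Pol;\Gamma\vdash S$ if each component of $S$, with body $R$ and path
$\tG$, has a derivation of $\Gamma';Z\vdash R\has\Delta$ such that
$\Delta(\prv)\preceq\perms(\prv,\tG)$ for all $\prv$. Here $\Gamma'$ extends
$\Gamma$ with the names restricted around the component.
\end{defi}

\section{Soundness and Safety}\label{sec:safety}

\subsection{Sites and residuals}

The \emph{sites} of a process are the occurrences in it, guarded or not, of
prefixes, tests and stores, where $\repl P$ is read as the infinite composition
$P\,|\,P\,|\cdots$. Two sites are \emph{parallel} if they lie in different operands
of a finite or infinite composition. There are five \emph{forms} of site: output,
input with placeholder $x\otimes y$, other input, test, and store.

A derivation gives each site a \emph{tag}. The tag of a prefix or store is the type
$\G[T]$ of its subject or reference. The tag of a test is $(\prv[\g],\prv'[\g])$
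under \rn{TId}, $(\prv[\g],\prp[\g])$ under \rn{TUse}, and empty under \rn{TEq}.
Tags are inert. Substitution, $\equiv_\alpha$, $\equiv$ and transitions carry them
along unchanged and never consult them.

\begin{defi}[Sorted Term]
A tagged process or system is \emph{sorted} if
\begin{itemize}
\item each site $\out{u}{e}$, $\inp{u}{e}$ or $\store{u}{e}$ with tag $\G[T]$ has
$u:\G[T]$ and $e:T$;
\item each test with tag $(T_1,T_2)$ has the form $\delta_1=\delta_2$ with
$\delta_i::T_i$, and each test with empty tag compares terms of the form
$\iota\otimes\delta$.
\end{itemize}
\end{defi}

These conditions follow from the premises of the typing rules, so a term tagged by
a derivation is sorted.

\begin{defi}[Residual]
We write $P'\sqsubseteq P$ if there is an injection $f$ from the sites of $P'$ to
the sites of $P$ such that
\begin{enumerate}
\item[(i)] $f$ preserves forms and tags;
\item[(ii)] $f$ sends parallel sites to parallel sites;
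\item[(iii)] if $s$ is a store, then the identity of $f(s)$ is that of $s$ or a
variable.
\end{enumerate}
We write $S'\sqsubseteq S$ if there is a path-preserving bijection between the
components of $S'$ and of $S$ under which the bodies are related by $\sqsubseteq$.
\end{defi}

Composing injections shows that $\sqsubseteq$ is a preorder, and taking their
unions shows that it is preserved by $|$, $\|$ and $\G[\cdot]$. Restrictions do not
affect $\sqsubseteq$ or sortedness. Neither do $\equiv$ and $\equiv_\alpha$, which
only regroup sites and rename them within their sorts.

\begin{lem}[Residuals]\label{lem:res}
Let $X$ be a sorted process or system, and let $X\tr{\ell}X'$, where $\ell$ is
sorted if it is an input. Then $\ell$ and $X'$ are sorted, and $X'\sqsubseteq X$.
\end{lem}

\begin{proof}
By induction on the derivation of the transition.
\begin{itemize}
\item \rn{Out}, \rn{SOut}. The label repeats the subject and payload of a site of
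$X$, so it is sorted. The transition deletes one site or changes nothing.

\item \rn{SInp}. The reference has only one type, so the new content has the type
that the tag prescribes. The identity changes only if it was a variable.

\item \rn{Inp}. The subject has only one type $\G[T]$, so $k:T$ and $v:T$. If
$T=\prv[\g]$, then $k$ is $x\otimes y$ or $\hid\otimes y$, and $\{v/k\}$ replaces
$y$ by a constant of sort $T$ and $x$, if present, by an identity. Otherwise $k$ is
a variable and $v$ is a name or constant of sort $T$. In both cases the variable of
sort $T$ is replaced by something of sort $T$, so $P\{v/k\}$ is sorted.
Substitution changes no form, no tag and no identity other than a variable. Hence
$P\{v/k\}\sqsubseteq P\sqsubseteq\inp{n}{k}.P$.

\item \rn{Tau}. Apply the induction hypothesis first to the premise that outputs.
Its label is therefore sorted. The dual input has a subject of the same type, and
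an object that differs at most in its identity, which the sorting ignores. So the
input is sorted too, and the hypothesis applies to the other premise. Now compose
the two conclusions.

\item \rn{Repl}. By the induction hypothesis $\ell$ and $P'$ are sorted, and
$P'\,|\,\repl P\sqsubseteq P\,|\,\repl P\sqsubseteq\repl P$. The last step sends
the left operand to the first copy of $P$ and shifts the other copies by one.

\item \rn{Cond}. Each branch is sorted and is a residual of the conditional, so
the induction hypothesis suffices.
\end{itemize}
For \rn{Res}, \rn{Scp}, \rn{Par}, \rn{Grp} and \rn{Alpha}, combine the induction
hypothesis with the remarks before the lemma.
\end{proof}

\subsection{The permissions a process needs}

The \emph{charge} of a site depends only on its form and tag. It is given by the
following table, and is empty in all other cases.
\[
\begin{array}{lll}
\text{form} & \text{tag} & \text{charge to }\prv\\ \hline
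\text{input} & \G[\prv[\g]] & \rd,\text{ and }\idp\text{ if the placeholder is }
 x\otimes y\\
\text{input} & \G'[\G[\prv[\g]]] & \rf\\
\text{output} & \G[\prv[\g]] & \up\\
\text{output} & \G'[\G[\prv[\g]]] & \diss{\G'}{1}\\
\text{store} & \G[\prv[\g]] & \str\\
\text{test} & (\prv[\g],\prp[\g]) & \use{\prp}\\
\text{test} & (\prv[\g],\prv'[\g]) & \idf{\prv'}
\end{array}
\]
Let $\need(P)$ be the sum of the charges of all sites of $P$, with $\aggr$ added
for $\prv$ whenever a store tagged $\G[\prv[\g]]$ is parallel to a store of
compatible identity. Then
\begin{equation}\label{eq:mono}
 P'\sqsubseteq P\quad\text{implies}\quad\need(P')\preceq\need(P).
\end{equation}
Indeed, $f$ is injective and preserves charges by (i). By (ii) and (iii) it sends
parallel stores with compatible identities to parallel stores with compatible
identities.

\begin{lem}[Typing Covers Needs]\label{lem:cover}
If $P$ is tagged by a derivation of $\Gamma;Z\vdash P\has\Delta$, then
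$\need(P)\preceq\Delta$.
\end{lem}

\begin{proof}
Rule \rn{TSt} puts $\langle\iota,\prv\rangle$ into $Z$ for each store with identity
$\iota$ and tag $\G[\prv[\g]]$, and no rule removes it. We now use induction on the
derivation.

Rules \rn{TInact} and \rn{TRes} add no site. Each of \rn{TSt}, \rn{TOut}, \rn{TInp}
and \rn{TIf} adds one site and no parallel pair, and its conclusion adds at least
the charge of that site to the sum of its process premises. In \rn{TPar} the
charges add up, and a new parallel pair of stores has one member recorded in each
$Z_i$, so the two $\ag$ terms cover it. In \rn{TRepl} each charge is repeated
$\omega$ times, which $\Delta^*$ covers, and $\ag(Z,Z)$ grants $\aggr$ for every
store.
\end{proof}

\subsection{System Safety}

A \emph{$\prv$-reference} is a name or variable with a type of the form
$\G[\prv[\g]]$. If a constant in a test has several sorts, then the sort of that
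occurrence means the one in the tag. This is the sort at which it was typed or
received.

\begin{defi}[Error System]\label{def:error}
A system is an \emph{error} if, up to $\equiv$, it has a component with path $\tG$
and body $(\nu\tilde m)(P\,|\,Q)$ such that one of the following holds for some
$\prv$, where $A=\perms(\prv,\tG)$.
\begin{enumerate}\itemsep0pt
\item[(1)] $P=\inp{u}{k}.P'$, $u$ is a $\prv$-reference, and $\rd\notin A$.
\item[(2)] $P=\out{u}{e}.P'$, $u$ is a $\prv$-reference, and $\up\notin A$.
\item[(3)] $P=\inp{u}{k}.P'$, $k$ is a $\prv$-reference, and $\rf\notin A$.
\item[(4)] $P=\out{u}{e}.P'$, $e$ is a $\prv$-reference, $u:\G'[T]$, and $A$
contains no $\diss{\G'}{\lambda}$.
\item[(5)] $P=\inp{u}{x\otimes y}.P'$, $u$ is a $\prv$-reference, and
$\idp\notin A$.
\item[(6)] $P=\store{r}{\id\otimes\delta}$, $r$ is a $\prv$-reference, and
$\str\notin A$.
\item[(7)] $P=\store{r}{\id\otimes\delta}\,|\,\store{r'}{\id\otimes\delta'}$, $r$
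is a $\prv$-reference, and $\aggr\notin A$.
\item[(8)] $P$ is a conditional on $\delta_1=\delta_2$, with sorts $\prv[\g]$ and
$\prp[\g]$, and $\use{\prp}\notin A$.
\item[(9)] $P$ is a conditional on $\delta_1=\delta_2$, with sorts $\prv[\g]$ and
$\prv'[\g]$, and $\idf{\prv'}\notin A$.
\item[(10)] $\diss{\G'}{\lambda}\in A$ with $\lambda\neq\omega$, and more than
$\lambda$ sites of $P$ output a $\prv$-reference on a subject of group $\G'$.
\item[(11)] $P=\out{u}{e}.P'$, $u:\G'[\G[\prv[\g]]]$, and $\G'\notin\groups(\Hh')$
for some sub-hierarchy $\Hh'$ of $\Pol(\prv)$ that confines $\tG$.
\end{enumerate}
\end{defi}

The numbering is that of~\cite{KP17}. Subject to corrections (a) and (b), an error
in their sense, under any environment that agrees with the sorting, is an error
here. Our class is somewhat larger: restricted names count, (9) does not ask which
operand is anonymous, and (10) covers replication.

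\begin{thm}[Safety]\label{thm:safety}
Let $\Pol;\Gamma\vdash S$, and let $S\tr{\ell_1}\cdots\tr{\ell_j}S'$ be a
well-typed run. Then $S'$ is not an error of any of the kinds \textup{(1)--(10)}.
If $\Pol$ is consistent, then $S'$ is not an error at all.
\end{thm}

\begin{proof}
Tag $S$ by the derivations of Definition~\ref{def:sat}. By Lemma~\ref{lem:res},
$S'$ is sorted and $S'\sqsubseteq S$. Suppose that $S'$ is an error, with $\tG$,
$P$, $\prv$ and $A$ as in Definition~\ref{def:error}. Then $P$ is sorted, and
$P\sqsubseteq R$ for the body $R$ of a component of $S$ with path $\tG$. If
$\Delta$ is the environment derived for $R$, then \eqref{eq:mono},
Lemma~\ref{lem:cover} and Definition~\ref{def:sat} give
\begin{equation}\label{eq:chain}
 \need(P)(\prv)\ \preceq\ \need(R)(\prv)\ \preceq\ \Delta(\prv)\ \preceq\ A.
\end{equation}

Since $P$ is sorted and names and variables have only one sort, the error
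determines the tags of the sites it mentions. The tag is $\G[\prv[\g]]$ in (1), (2),
(5), (6) and for the first store of (7). It is $\G'[\G[\prv[\g]]]$ in (3), (4), (10)
and (11), and it is the stated pair of sorts in (8) and (9).

Now read off $\need(P)(\prv)$. In (1)--(9) it contains a permission that $A$ is
said to lack. In (10) it contains $\diss{\G'}{\lambda'}$ with $\lambda'>\lambda$.
Each of these contradicts~\eqref{eq:chain}. In (11) it contains some
$\diss{\G'}{\lambda}$, and hence so does $A$. If $\Pol$ is consistent, this forces
$\G'\in\groups(\Hh')$, again a contradiction.
\end{proof}

\section{Limit Cases}\label{sec:limits}

We now show that the corrections are needed. Each system below is accepted by the
rules of~\cite{KP17}. Adding inactive processes and components puts the errors into
the exact shape required there.

\begin{exa}[Dissemination]
The displayed definition of the counting function in~\cite{KP17} counts outputs of
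private data, not of references. Let $r:\G[\prv[\g]]$, $\id\otimes c:\prv[\g]$ and
$\Pol(\prv)=\G\{\up,\idp,\diss{\G}{1}\}[\,]$. The system
$\G[\out{r}{\id\otimes c}.\out{r}{\id\otimes c}.\nil]$ satisfies $\Pol$ and sends
no reference, yet that count makes it an error of kind (10).

Likewise, the displayed definition of $\Delta^U$ charges the group of the reference
that is sent, not the group of the channel. Take $a:\G'[\G[\prv[\g]]]$ and
$\Pol(\prv)=\G\{\ndiss\}[\G_1\{\diss{\G}{1}\}[\,]]$, with $\G,\G_1,\G'$ distinct.
Under that reading $\G[\G_1[\out{a}{r}.\nil]]$ satisfies the consistent policy
$\Pol$ and is an error of kind (11).
\end{exa}

\begin{exa}[Ill-typed inputs]
Let $a:\G[\G[\prp[\g]]]$, $c:\prp[\g]$ and $r:\G[\prv[\g]]$. The system
$\G[\inp{a}{x}.\out{x}{c}.\nil]$ satisfies the policy $\Pol(\prv)=\G\{\}[\,]$. The
ill-typed input $\inp{a}{r}$ leads to $\G[\out{r}{c}.\nil]$, an error of kind (2).
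\end{exa}

\begin{exa}[Ambiguous types]
Let $\Gamma$ contain $\id\otimes c:\prv[\g]$, $\id'\otimes c:\prv'[\g]$ and
$d:\prp[\g]$. Let $\Pol(\prv)=\G\{\idp,\use{\prp}\}[\,]$ and
$\Pol(\prv')=\G\{\}[\,]$. Then $\G[\cond{c=d}{\nil}{\nil}]$ satisfies $\Pol$ by
using the first entry. If clause (8) were free to pick the second entry, the same
system would be an error. A name or variable with two types causes the same
problem.
\end{exa}

Finally, consistency is the weakest condition on policies that would do.

\begin{prop}
If $\Pol$ is not consistent, then some system satisfies $\Pol$ and is an error of
kind \textup{(11)}.
\end{prop}

\begin{proof}
Let $\Hh'$ confine $\tG$, with $\diss{\G}{\lambda}\in\perms(\prv,\tG)$ and
$\G\notin\groups(\Hh')$. Extend $\tG$ to a path $\G_1,\dots,\G_n$ that ends at a
leaf. This path is still confined by $\Hh'$ and still has a permission to
disseminate to $\G$. Take $a:\G[\G[\prv[\g]]]$ and $r:\G[\prv[\g]]$. The system
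$\G_1[\cdots\G_n[\out{a}{r}.\nil]\cdots]$ exercises only $\diss{\G}{1}$, so it
satisfies $\Pol$. It is an error by clause (11).
\end{proof}

For instance, $\Pol(\prv)=\G_1\{\ndiss,\diss{\G}{1}\}[\,]$ with $\G\neq\G_1$ is well
formed in the sense of~\cite{KP17} but is not consistent.

\section{Related work}

The calculus, the policies, the type system, the errors and the safety theorem are
due to Kouzapas and Philippou~\cite{KP17}, who build on their earlier
work~\cite{KP14,KP15} and on the groups of Cardelli, Ghelli and
Gordon~\cite{CGG05}. Their proof follows the syntactic method of Wright and
Felleisen~\cite{WF94}, and we know of no other proof of the theorem. Later work
translates business processes into a variant of the calculus~\cite{PS24}, and
combines its stores with multiparty session types, again by way of subject
reduction~\cite{VKP26}.

Our tools are all borrowed. Fixed sorts for names come from Milner~\cite{Mil93},
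and the sortedness half of Lemma~\ref{lem:res} is the usual argument that sorts are
preserved. Following marked occurrences through a computation is the method of
residuals from the $\lambda$-calculus~\cite{Bar84}. Inert annotations are used in
the control flow analysis of Bodei, Degano, Nielson and Nielson~\cite{BDNN98}, and
Feret counts occurrences of agents in mobile systems~\cite{Fer05}. Reading
replication as infinitely many copies is the basis of Engelfriet's multiset
semantics~\cite{Eng96}. What we add is the observation that one injection on sites
controls all the permissions of~\cite{KP17} at once, including dissemination bounds
and aggregation.

\section{Conclusions}

We have proved safety for the Privacy calculus with one induction on transitions
and one on typing derivations. The reducts of a system are never given typing
derivations, so weakening, strengthening and substitution lemmas for the type
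system are not required. For the same reason we neither use nor reprove the type
preservation theorem of~\cite{KP17}. Its role is taken by Lemma~\ref{lem:res}
and~\eqref{eq:mono}, which show that the permissions a component needs never grow.
A further permission that depends only on the form and tag of a site would cost one
more row in the table of charges.

\end{document}
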